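\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\g}{\mathfrak g}
\renewcommand{\sl}{\mathfrak{sl}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\title[Quantum representations of hyperelliptic groups]
{The Witten-Reshetikhin-Turaev representation of the hyperelliptic mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

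\begin{document}

\begin{abstract}
For a prime $p\geq5$, the hyperelliptic involution of a closed surface splits its $\SO_3$ Witten-Reshetikhin-Turaev space into two eigenspaces. We show that the image of the hyperelliptic mapping class group is dense in the product of their special unitary groups, up to finite index. We prove a similar result for double branched covers of the disk, with arbitrary boundary colors.
\end{abstract}
\maketitle

The topological quantum field theories of Witten \cite{Witten} and Reshetikhin-Turaev \cite{RT} provide finite-dimensional projective representations of mapping class groups. In the $\SO_3$ theory at a prime level $p\geq5$, the mapping class group of the closed oriented surface $\Sigma_g$ acts in this way on a Hermitian space $V=V(\Sigma_g)$. Irreducibility at prime levels goes back to Roberts \cite{Roberts}, and Larsen and Wang \cite{LW} proved that the image is dense in $\PU(V)$ when $g\geq2$. Detcherry, Godfard and Santharoubane \cite{DGS} recently extended density to surfaces of genus at least $3$ with arbitrarily colored points, and to many cases of genus $1$ and $2$.

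These theorems use the whole mapping class group. One can ask what remains when the symmetry of a double cover has to be respected. The \emph{hyperelliptic mapping class group} $\HH_g$ is the centralizer of a hyperelliptic involution of $\Sigma_g$, and has infinite index when $g\geq3$. Its action on $V$ is the monodromy of conformal blocks along the hyperelliptic locus. It also describes the braiding of the twist defects of a bilayer system, known as genons \cite{BJQ}. This action preserves the eigenspaces $V^+$ and $V^-$ of the involution, and our first result is that there is no other constraint on the identity component of its closure.

\begin{thm}
\label{thm:Closed}
Let $p\geq5$ be prime and let $g\geq2$. The identity component of the closure of the image of $\HH_g$ in $\PU(V)$ is the image of $\SU(V^+)\times\SU(V^-)$. Both eigenspaces are non-zero exactly when $g\geq3$.
\end{thm}

When $g=2$ this is the theorem of Larsen and Wang. When $p=5$, Dehn twists have only two eigenvalues, and the problem falls within the scope of the work of Freedman, Larsen and Wang \cite{FLW}. To our knowledge, the closure had not been determined for $p\geq7$ and $g\geq3$. The weaker statement that $V^+$ and $V^-$ are irreducible can also be extracted from Gilmer and Masbaum's reduction of $V$ modulo $p$ \cite{GMFactors}, combined with A'Campo's computation of the hyperelliptic monodromy \cite{ACampo}.

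Theorem~\ref{thm:Closed} is a consequence of a statement about braid groups. The braid group $B_n$ acts on the spaces associated to the double cover $S_n$ of a disk branched at $n$ points, one for each coloring of the boundary. When the deck transformation preserves the coloring, it splits the corresponding space into eigenspaces. The resulting pieces are the \emph{blocks} of level $n$; see \S\ref{sec:Blocks} for a precise definition.

\begin{thm}
\label{thm:Braid}
Let $p\geq5$ be prime.
\begin{enumerate}
\item For $n\geq3$, the closure of the image of $B_n$ on a block $U$ of level $n$ contains $\SU(U)$, unless $n\leq4$ and all boundary colors are $0$.
\item For $n\geq5$, the closure of the image of $B_n$ on the sum of all blocks $U$ of level $n$ contains $\prod_U\SU(U)$.
\end{enumerate}
\end{thm}

The exceptions in (1) come from the closed torus, whose representation has finite projective image \cite{Gilmer}. The cases $n=3$ and $4$ give density for the torus with one or two points, for every non-zero coloring. We do not consider composite levels.

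The proof is an induction on $n$. The restriction of a block to $B_{n-1}$ has no multiplicities, and we connect its summands by using non-zero extremal $6j$--symbols, a device that we borrow from Bonahon and Wong \cite{BW}. The passage from one level to the next then follows a pattern that is familiar for the Jones representations \cite{FLW, AA, Kuperberg}. To start the induction, we reduce the representations of the one-holed torus modulo $p$ as in \cite{GMTorus}, and lift a regular nilpotent matrix back to characteristic $0$. We conclude with applications to the hyperelliptic Torelli group and to double branched covers of links.

\section{The Witten-Reshetikhin-Turaev spaces}
\label{sec:TQFT}

We use the theory of \cite{BHMV}, for a primitive $2p$--root of unity $A$ for which it is unitary. Set $\zeta=-A$, a primitive $p$--root of unity, and $d=\frac{p-1}2$. The set of \emph{colors} is $\CC=\{0,2,\dots,p-3\}$, and we write $\CC^*=\CC-\{0\}$. A triple of colors is \emph{admissible} if it satisfies the triangle inequalities and has sum at most $2p-4$.

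A compact oriented surface with colored boundary has a Hermitian space, on which homeomorphisms act unitarily up to scalars. The space of a pair of pants is a line if its colors are admissible, and is $0$ otherwise. Cutting along a simple closed curve $c$ decomposes the space as an orthogonal sum, indexed by the color of $c$, of spaces of the cut surface. This decomposition is natural under homeomorphisms. We normalize the operator of the Dehn twist along $c$ so that it acts on the summand of color $a$ by
$$
\theta_a=\zeta^{(a+1)^2-1}.
$$
Since $p$ is prime, these $d$ numbers are distinct.

For two colors $j$, $j'$, let $j*j'$ be the set of colors $k$ such that $(j,j',k)$ is admissible. It is the interval of even integers $k$ with
$$
|j-j'|\leq k\leq p-2-|j+j'-(p-2)|.
$$
Say that $l$ is a \emph{neighbor} of $j$ if $l\in j*(p-3)$, namely if $l$ is a color of the form $p-2-j\pm1$. This relation is symmetric.

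\begin{lem}
\label{lem:Intervals}
The interval $j*j'$ determines the unordered pair $\{j,j'\}$. If an interval $I\subset\CC$ is obtained by adding one color to $j*j'$, then $I=l*l'$ for a neighbor $l$ of $j$ and a neighbor $l'$ of $j'$.
\end{lem}

\begin{proof}
The interval determines $m=|j-j'|$ and the odd number $r=|j+j'-(p-2)|$. Exactly one of the numbers $p-2\pm r$ is congruent to $m$ modulo $4$, and this one is $j+j'$.

For the second statement, set $l=p-2-j+\delta$ and $l'=p-2-j'+\delta'$. To add a color at the top, take $\delta=\delta'$ equal to the sign of $j+j'-(p-2)$. This preserves $m$ and lowers $r$ by $2$. To add a color at the bottom, take $\delta=-\delta'$ equal to the sign of $j-j'$. This preserves $r$ and lowers $m$ by $2$. In both cases the sign $+1$ is only used for a non-zero color, so that $l$ and $l'$ belong to $\CC$.
\end{proof}

Starting from $0*0$ and $0*2$, we obtain a color $t$ and two distinct colors $s$, $s'$ such that
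$$
t*t=\CC\qquad\text{and}\qquad s*s'=\CC^*.
$$

The following argument is the one used for flips in \cite{BW}.

\begin{lem}
\label{lem:Sphere}
Let $c$ and $c'$ be two essential curves meeting twice in a colored four-holed sphere whose space $X$ is non-zero. The projections associated to the colors of $c$ and $c'$ generate an algebra which acts irreducibly on $X$.
\end{lem}

\begin{proof}
The curves provide orthogonal bases $\{e_k\}$ and $\{f_l\}$ of $X$, and $\langle e_k,f_l\rangle$ is a non-zero multiple of a tetrahedral coefficient. For the smallest possible color $l_0$, one of the triangle inequalities involving $l_0$ is an equality. The formula of \cite{MV} for this coefficient then has a single term, a quotient of products of quantum integers $[i]$ with $0<i<p$. Therefore $\langle e_k,f_{l_0}\rangle\neq0$ for every $k$. A non-zero invariant subspace contains some $e_k$, consequently contains $f_{l_0}$, and then contains all the $e_k$.
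\end{proof}

Next consider a two-holed torus with boundary colors $k$ and $k'$. Cut it along two curves into two pairs of pants, each containing one boundary component. This gives a basis $\{e_{j,j'}\}$ of its space, indexed by the pairs such that $k$, $k'\in j*j'$. Let $c$ be a curve meeting each of the two cutting curves once, and let $L$ be the operator defined by inserting a copy of $c$ colored by $p-3$. It acts by a scalar on each summand of the decomposition along $c$. It is therefore a polynomial in the twist operator of $c$, and this polynomial is independent of $k$ and $k'$.

\begin{lem}
\label{lem:Loop}
A basis element $e_{l,l'}$ has a non-zero coefficient in $Le_{j,j'}$ if and only if $l$ is a neighbor of $j$ and $l'$ is a neighbor of $j'$.
\end{lem}

\begin{proof}
Twists along the cutting curves only rescale the basis, so we can assume that $c$ is parallel to the circle of the dual graph. Fuse it with the two edges of this circle as in \cite{MV}. Only neighbors occur, and the coefficient of $e_{l,l'}$ is a non-zero multiple of the product of two tetrahedral coefficients, one for each vertex. Each tetrahedron has admissible colors, one of which is $p-3$. Up to a non-zero factor, its coefficient is consequently of the form $\langle e,f\rangle$ for the two bases of a four-holed sphere with a boundary color $p-3$. The space of this sphere has dimension at most $2$. If $\langle e,f\rangle$ were $0$, this dimension would be $2$ and the two bases would share a line, contradicting Lemma~\ref{lem:Sphere}.
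\end{proof}

\section{The blocks of a double branched cover}
\label{sec:Blocks}

Consider nested disks $D_1\subset D_2\subset\cdots$, where $D_n$ contains the first $n$ points of a sequence of aligned branch points, and let $S_1\subset S_2\subset\cdots$ be their double covers. The surface $S_n$ has one boundary component if $n$ is odd, and two if $n$ is even. We denote its spaces by $V_n(k)$ and $V_n(j,j')$, respectively. The space $V_2(j,j')$ is a line if $j=j'$ and is $0$ otherwise. For $n\geq3$, all these spaces are non-zero.

The segment joining the $i$--th branch point to the next one lifts to a simple closed curve $c_i$. Let $T_i$ be its twist operator. Since $T_iT_{i+1}$ represents a homeomorphism sending $c_i$ to $c_{i+1}$, it conjugates $T_i$ to $T_{i+1}$. The operators $T_1$, \dots, $T_{n-1}$ therefore define a linear unitary representation of $B_n$ on each space of $S_n$.

The deck transformation of $S_n$ induces an operator $J$, well defined up to a scalar. When $n$ is even, $J$ sends $V_n(j,j')$ to $V_n(j',j)$. When $n$ is odd, we first correct the deck transformation by a half-rotation near the boundary, and $J$ acts on $V_n(k)$. In both cases $J^2$ is a scalar on each space, and $J$ commutes with the $T_i$ because the deck transformation preserves each $c_i$.

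For $n\geq3$, the \emph{blocks of level $n$} are the following representations of $B_n$:
\begin{itemize}
\item if $n$ is odd, the non-zero eigenspaces of $J$ in the spaces $V_n(k)$;
\item if $n$ is even, the non-zero eigenspaces of $J$ in the spaces $V_n(j,j)$, and the spaces $V_n(j,j')\cong V_n(j',j)$ with $j\neq j'$, counted once for each unordered pair.
\end{itemize}

The complement of $S_{n-1}$ in $S_n$ is a pair of pants, preserved by the deck transformation. As representations of $B_{n-1}$, we consequently have
\begin{equation}
\label{eq:Branch}
V_n(j,j')=\bigoplus_{k\in j*j'}V_{n-1}(k),
\qquad
V_n(k)=\bigoplus_{(j,j')\,:\,k\in j*j'}V_{n-1}(j,j'),
\end{equation}
according to the parity of $n$. On each summand, the operator $J$ of $S_n$ is a non-zero multiple of the operator $J$ of $S_{n-1}$. This gives the following description.

\begin{lem}
\label{lem:Branch}
For $n\geq4$, a block of level $n$ is a sum of distinct blocks of level $n-1$, which we call its \emph{predecessors}.
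\begin{enumerate}
\item If $j\neq j'$, the predecessors of $V_n(j,j')$ are all the blocks of the spaces $V_{n-1}(k)$ with $k\in j*j'$.
\item A block of $V_n(j,j)$ is the sum of one eigenspace, possibly zero, of each $V_{n-1}(k)$ with $k\in j*j$.
\item A block of $V_n(k)$ is the sum of one copy of $V_{n-1}(j,j')$ for each unordered pair with $j\neq j'$ and $k\in j*j'$, and of one eigenspace, possibly zero, of each $V_{n-1}(j,j)$ with $k\in j*j$. \qed
\end{enumerate}
\end{lem}

When $n\geq5$ is odd and $k\neq0$, the operator $J$ exchanges the summands $V_{n-1}(0,k)$ and $V_{n-1}(k,0)$. Therefore
\begin{equation}
\label{eq:Two}
V_n(k)\text{ has two blocks for every odd }n\geq5\text{ and every }k\neq0.
\end{equation}

We will say that a representation $U$ is \emph{dense} if the Zariski closure of its image contains $\SL(U)$. For a unitary representation, the Zariski closure is the complexification of the usual closure, so this means that the latter contains $\SU(U)$.

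\section{The one-holed torus}

The space $V_3(k)$ has a basis indexed by the colors $a$ of $c_1$ such that $k\in a*a$. Its dimension is $m=d-\frac k2$, and the eigenvalues of $T_1$ are
\begin{equation}
\label{eq:Spectrum}
\zeta^{\frac14(2i+1)^2-1},\qquad 0\leq i\leq m-1,
\end{equation}
where exponents are computed in $\F_p$.

Gilmer and Masbaum \cite{GMTorus} proved that $V_3(k)$ has a basis in which $T_1$ and $T_2$ have entries in $\Z[\zeta]$, with the following property. The reduction modulo $1-\zeta$ factors through the standard surjection $B_3\to\SL_2(\F_p)$, and is isomorphic to the symmetric power $\Sym^{m-1}(\F_p^2)$. Since this power is absolutely irreducible, $V_3(k)$ is irreducible. In particular, it consists of a single block.

\begin{prop}
\label{prop:Torus}
If $k\neq0$, the representation $V_3(k)$ of $B_3$ is dense.
\end{prop}

\begin{proof}
We can assume that $2\leq m\leq d-1$. Let $\g$ be the Lie algebra of the Zariski closure of the image. It is reductive and defined over $\Q(\zeta)$. It is contained in $\sl_m$ because $T_1$ and $T_2$ have order $p$.

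We first check that $\g\neq0$. By a theorem of Feit and Thompson \cite{FT}, a finite complex linear group of degree less than $\frac{p-1}2$ has a normal abelian Sylow $p$--subgroup. If the image were finite, it would thus be abelian, contradicting irreducibility.

Let $R=\Z_p[\zeta]$, which we embed in $\C$ over $\Z[\zeta]$, and set $\g_R=\g\cap\mathrm M_m(R)$. Its reduction $\bar\g\subset\mathrm M_m(\F_p)$ is a non-zero Lie algebra of matrices with trace $0$, invariant under conjugation by $\SL_2(\F_p)$. As $2m-2<p$, the Clebsch-Gordan formula holds and gives
$$
\mathrm M_m(\F_p)=M_0\oplus M_1\oplus\dots\oplus M_{m-1},\qquad M_i\cong\Sym^{2i}(\F_p^2).
$$
Here $M_0$ consists of the scalars, and $M_1$ is the image of the Lie algebra $\sl_2(\F_p)$. The $M_i$ are irreducible and have distinct dimensions. It follows that they are orthogonal and non-degenerate for the trace form, and that $\bar\g$ is the sum of some of the $M_i$ with $i\geq1$.

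Choose $M_i\subset\bar\g$. Since $M_1$ acts non-trivially on $M_i$, there exist $x\in M_1$ and $y$, $z\in M_i$ with
$$
\Tr\bigl(x[y,z]\bigr)=\Tr\bigl([x,y]z\bigr)\neq0.
$$
Hence $\bar\g$ is not orthogonal to $M_1$, and therefore contains it. In a weight basis, $\bar\g$ consequently contains the diagonal matrix $\bar h$ with entries $m-1$, $m-3$, \dots, $1-m$. It also contains a matrix $\bar e$ whose non-zero entries are exactly those of the first superdiagonal.

Lift $\bar h$ to $h\in\g_R$. By Hensel's lemma, the weight basis lifts to a basis of $R^m$ consisting of eigenvectors of $h$. In this basis, $\mathrm{ad}\,h$ multiplies the elementary matrix $E_{ab}$ by a number congruent to $2(b-a)$. This residue determines $b-a$, because $2m-1<p$. The projection to the first superdiagonal is therefore a polynomial in $\mathrm{ad}\,h$ with coefficients in $R$, and preserves $\g_R$. Applying it to a lift of $\bar e$, we obtain an element $e\in\g$ which is nilpotent with a single Jordan block.

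The center of $\g$ consists of semisimple matrices of trace $0$ commuting with $e$, so that $\g$ is semisimple. A classification going back to Dynkin \cite[Theorem~11.6]{Katz} states that a semisimple subalgebra of $\sl_m$ containing such an $e$ is $\sl_m$, $\mathfrak{sp}_m$, $\mathfrak{so}_m$ with $m$ odd, the irreducible $\sl_2$, or $\mathfrak g_2$ with $m=7$.

Suppose that $\g\neq\sl_m$. Then $m\geq3$, and $\g$ preserves a non-degenerate bilinear form which is unique up to a scalar. Since $T_1$ normalizes $\g$, its spectrum is invariant under a map $\xi\mapsto\lambda/\xi$. By \eqref{eq:Spectrum}, the set of the $x_i=(2i+1)^2\in\F_p$ is then symmetric about its mean $\mu=\frac13(4m^2-1)$, so that $\sum_i(x_i-\mu)^3=0$. However, the formulas for sums of powers give
$$
\sum_{i=0}^{m-1}(x_i-\mu)^3=\frac{256}{945}\,m\,(m^2-1)(m^2-4)(4m^2-1).
$$
This is non-zero in $\F_p$, because $m\geq3$ and $p\geq2m+3$, which also implies that $p\geq11$. This contradiction shows that $\g=\sl_m$.
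\end{proof}

\section{The blocks are irreducible}

\begin{prop}
\label{prop:Irred}
For every $n\geq3$, the blocks of level $n$ are irreducible and pairwise non-isomorphic. Each space of $S_4$ consists of a single block. If $n\geq5$ is odd, every block of $V_n(0)$ has a block of $V_{n-1}(t,t)$ among its predecessors.
\end{prop}

\begin{proof}
We use induction on $n$. The blocks of level $3$ are irreducible and have distinct dimensions. For $n\geq4$, the induction hypothesis and Lemma~\ref{lem:Branch} show that a $B_n$--invariant subspace of a block is a sum of some of its predecessors. By unitarity, it also has an invariant complement. We distinguish cases.

\medskip
\noindent\textsc{Case 1:} \emph{$n$ is odd.}

Let $U$ be a block of $V_n(k)$, and normalize $J$ so that it is the identity on $U$. For an interval $I=j*j'$ containing $k$, set
$$
U_I=U\cap\bigl(V_{n-1}(j,j')+V_{n-1}(j',j)\bigr).
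$$
The non-zero $U_I$ are the predecessors of $U$, and $U_I\neq0$ whenever $0\notin I$.

The complement of $S_{n-2}$ in $S_n$ is a two-holed torus, cut into two pairs of pants by $\partial S_{n-1}$. We can apply Lemma~\ref{lem:Loop} to the curve $c_{n-1}$, for each color $k'$ of $\partial S_{n-2}$. The operator $L$ is a polynomial in $T_{n-1}$. If $l$ and $l'$ are neighbors of $j$ and $j'$ and if $k\in l*l'$, its component
$$
V_{n-1}(j,j')\longrightarrow V_{n-1}(l,l')
$$
has kernel the sum of those summands $V_{n-2}(k')$ for which $k'\notin l*l'$.

Let $U'\subset U$ be an invariant subspace containing $U_I\neq0$, with $I=j*j'$. Let $I'$ be an interval obtained by adding a non-zero color to $I$, and write $I'=l*l'$ as in Lemma~\ref{lem:Intervals}. The above component of $L$ is then injective. We claim that $U_{I'}$ is non-zero and contained in $U'$.

This is immediate if $j=j'$. Otherwise, a non-zero element of $U_I$ has the form $y+Jy$ with $0\neq y\in V_{n-1}(j,j')$ and $Jy\in V_{n-1}(j',j)$. The difference $l-l'$ is non-zero, and its sign is opposite to that of $j-j'$. On the other hand, a neighbor of $j'$ minus a neighbor of $j$ differs from $j-j'$ by at most $2$. Therefore $LJy$ has no component in $V_{n-1}(l,l')$, while $Ly$ has a non-zero one. This proves the claim.

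Iterating, we see that every non-zero invariant subspace contains a non-zero $U_\CC$ or $U_{\CC^*}$. If $k=0$ only the first possibility occurs. This proves that $U$ is irreducible and has a predecessor in $V_{n-1}(t,t)$.

If $k\neq0$, it remains to show that an invariant subspace containing $U_\CC\neq0$ also contains $U_{\CC^*}$. The block $U_\CC$ of $V_{n-1}(t,t)$ has a predecessor in $V_{n-2}(2)$. Indeed, it is equal to $V_4(t,t)$ if $n=5$, and we can use \eqref{eq:Two} if $n\geq7$. For a suitable ordering of $s$ and $s'$, both are neighbors of $t$ by Lemma~\ref{lem:Intervals}, and the component $V_{n-1}(t,t)\to V_{n-1}(s,s')$ of $L$ is injective on $V_{n-2}(2)$. Hence every non-zero invariant subspace contains $U_{\CC^*}$, and $U$ is irreducible.

The blocks of level $n$ are distinguished by their predecessors. Indeed, for $k\neq0$, the block $V_{n-1}(0,k)$ is a predecessor of the blocks of $V_n(k)$ and of no other. If $V_n(k)$ has two blocks, a given block of $V_{n-1}(t,t)$ is a predecessor of exactly one of them.

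\medskip
In the remaining cases $n$ is even, and the complement of $S_{n-2}$ in $S_n$ is a four-holed sphere in which $c_{n-1}$ and $\partial S_{n-1}$ meet twice. Write
$$
V_n(j,j')=\bigoplus_{(l,l')}V_{n-2}(l,l')\otimes X(l,l'),
$$
where the space $X(l,l')$ of this sphere has a basis $\{e_k\}$ indexed by the colors $k\in(l*l')\cap(j*j')$ of $\partial S_{n-1}$. We order the boundary components so that $c_{n-1}$ separates those colored by $l$, $j$ from those colored by $l'$, $j'$. Let $\RR$ be the algebra generated by $T_{n-1}$ and by the projections associated to the colors of $\partial S_{n-1}$. It acts irreducibly on each non-zero $X(l,l')$ by Lemma~\ref{lem:Sphere}. It also preserves each invariant subspace, since such a subspace is a sum of blocks of level $n-1$.

\medskip
\noindent\textsc{Case 2:} \emph{$n=4$.}

The space $V_4(j,j')$ is the sum of the non-isomorphic irreducible representations $V_3(k)$ with $k\in j*j'$. The irreducible $\RR$--module $V_2(t,t)\otimes X(t,t)$ meets each of them in a line. Therefore $V_4(j,j')$ is irreducible, and consists of a single block. It determines the interval $j*j'$, and hence the pair $\{j,j'\}$.

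\medskip
\noindent\textsc{Case 3:} \emph{$n\geq6$ is even and $j\neq j'$.}

Consider
$$
E=V_{n-2}(j,j')\otimes X(j,j')\quad\text{and}\quad E'=V_{n-2}(j',j)\otimes X(j',j).
$$
The color $0$ occurs on $c_{n-1}$ in $X(j,j')$ but not in $X(j',j)$, so these two $\RR$--modules are not isomorphic. By Lemma~\ref{lem:Branch}(3), each predecessor of $V_n(j,j')$ contains a vector of $E\oplus E'$ whose two components are non-zero. A non-zero invariant subspace $U'$ thus meets $E$ non-trivially, and contains $w\otimes X(j,j')$ for some $w\neq0$.

For every $k\in j*j'$, the vector $w\otimes e_k$ lies in the summand $V_{n-2}(j,j')$ of $V_{n-1}(k)$. The operator $J$ of $S_{n-1}$ sends it to a different summand, so it has a non-zero component in both blocks of $V_{n-1}(k)$. It follows that $U'$ contains all predecessors.

\medskip
\noindent\textsc{Case 4:} \emph{$n\geq6$ is even and $j=j'$.}

Let $U$ be a block of $V_n(j,j)$, and normalize $J$ so that it is the identity on $U$. Set $U_k=U\cap V_{n-1}(k)$ for $k\in j*j$. By \eqref{eq:Two}, $U_k\neq0$ when $k\neq0$. If $j=0$ there is a single predecessor, so we can assume that $j\neq0$.

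Let $k$, $k'\in j*j$ be non-zero. Choose $w\neq0$ in $V_{n-2}(s,s')$, and $r\in\RR$ sending $e_k$ to $e_{k'}$ in $X(s,s')$. For $y=w\otimes e_k$, the vector $y+Jy$ belongs to $U_k$. Since $\RR$ commutes with $J$, its image under $r$ is the non-zero vector $ry+Jry$ of $U_{k'}$. An invariant subspace containing $U_k$ therefore contains $U_{k'}$.

If $U_0\neq0$, the induction hypothesis shows that it contains a non-zero vector $w\otimes e_0\in V_{n-2}(t,t)\otimes X(t,t)$. An invariant subspace containing $U_0$ then contains $w\otimes e_2$, and hence $U_2$. Every non-zero invariant subspace consequently contains $U_2$, and $U$ is irreducible.

\medskip
Finally, the blocks of even level $n\geq6$ are also distinguished by their predecessors. Those of Case~3 contain both blocks of $V_{n-1}(k)$ for each $k\in j*j'$. Those of Case~4 contain exactly one for each non-zero $k\in j*j$. In both cases we recover the boundary colors by Lemma~\ref{lem:Intervals}, and two blocks of the same $V_n(j,j)$ have no common predecessor.
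\end{proof}

\section{The blocks are dense}

\subsection{Linked representations}

Two representations of $B_n$ are \emph{linked} if one is isomorphic to the tensor product of a character with the other, or with the dual of the other. A representation is \emph{self-dual} if it is isomorphic to the tensor product of a character with its own dual.

A block is \emph{large} if its restriction to $B_3$ contains $V_3(k)$ for every $k\neq0$. For instance, $V_4(t,t)$ and $V_4(s,s')$ are large. Every block of level $5$ has one of these two as a predecessor, by Lemma~\ref{lem:Branch} and Proposition~\ref{prop:Irred}. As a consequence, all blocks of level $n\geq5$ are large.

\begin{lem}
\label{lem:Linked}
A large block of dimension at least $2$ is not self-dual, and is not linked to any other large block of the same level.
\end{lem}

\begin{proof}
For a large block $U$, let $Y(U)\subset\F_p$ be the set of exponents $y$ such that $\zeta^y$ is an eigenvalue of $T_1$. Set $Y_0=\{(a+1)^2-1;\ a\in\CC\}$. Then $Y(U)=Y_0$ if $U$ contains $V_3(0)$, and $Y(U)=Y_0-\{0\}$ otherwise. The non-zero squares of $\F_p$ add up to $0$, so the mean $\mu$ of $Y(U)$ is $-1$ in the first case and $-\frac13$ in the second. If $\dim U\geq2$, the operator $T_1$ is not a scalar, and the second case requires that $p\geq7$.

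The braid represented by $Z=(T_1T_2)^6$ lifts to the twist along $\partial S_3$. Therefore $Z$ acts on $V_3(k)$ by $\kappa\theta_k$ for some scalar $\kappa$. This scalar is independent of $k$, because all the $V_3(k)$ occur in the projective representation of the closed surface of genus $2$. On the line $V_3(p-3)$ we have $T_1=T_2=\zeta^{-3/4}$ by \eqref{eq:Spectrum}, and $\theta_{p-3}=\zeta^3$. Hence $\kappa=\zeta^{-12}$, and the exponents of the eigenvalues of $Z$ on $U$ are the numbers $y-12$ with $y\in Y(U)$.

Suppose that $U$ is linked to a large block $U'$, possibly equal to $U$. The sets $Y(U)$ and $Y(U')$ have the same cardinality, and are therefore equal. The character involved sends all generators of $B_n$ to the same number, which must be of the form $\zeta^c$.

If no dual is involved, comparing the means of the exponents of $T_1$ gives $c=0$, and $U=U'$ by Proposition~\ref{prop:Irred}. If a dual is involved, the same comparison for $T_1$ and for $Z$ gives
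$$
\mu=c-\mu\qquad\text{and}\qquad\mu-12=12c-(\mu-12),
$$
so that $11\mu=-12$. This is impossible for $\mu=-1$, and implies that $p=5$ for $\mu=-\frac13$.
\end{proof}

\subsection{Passing from one level to the next}

The next lemma is a form of Goursat's lemma. Compare \cite{AA, Kuperberg}.

\begin{lem}
\label{lem:Goursat}
Consider a unitary representation $U_1\oplus\dots\oplus U_r$ of $B_n$, where each $U_i$ is dense or has finite projective image. Suppose that $U_1$ is dense, has dimension at least $2$, and is not linked to any other $U_i$. Then the Zariski closure of the image contains $\SL(U_1)$, acting trivially on the other summands.
\end{lem}

\begin{proof}
The derived Lie algebra of the closure is semisimple, and maps onto $\sl(U_1)$. Exactly one of its simple ideals $\mathfrak s$ maps isomorphically to $\sl(U_1)$, and this ideal is $B_n$--invariant. If $\mathfrak s$ acts non-trivially on another $U_i$, then $U_i$ is dense and $\mathfrak s$ maps isomorphically to $\sl(U_i)$. We obtain an equivariant isomorphism of Lie algebras $\sl(U_1)\cong\sl(U_i)$. Such an isomorphism is induced by a linear isomorphism from $U_1$ or its dual to $U_i$, so that $U_1$ and $U_i$ are linked.
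\end{proof}

\begin{lem}
\label{lem:Transvections}
Let $U=W\oplus W'$ be a block with $\dim W\geq2$. Suppose that the Zariski closure $G$ of the image of $B_n$ contains $\SL(W)$, acting trivially on $W'$. Then either $U$ is dense, or $\dim W=2$ and $U$ is self-dual of even dimension at least $4$.
\end{lem}

\begin{proof}
Let $N$ be the normal closure of $\SL(W)$ in $G$. It is generated by one-parameter groups of transvections. By Clifford's theorem, $U$ is a sum of irreducible representations $U_1$, \dots, $U_r$ of $N$, and $G$ permutes the isotypic components transitively. A transvection of $N$ acts non-trivially on exactly one $U_i$. This $U_i$ is not isomorphic to any other, and it follows that the isotypic components are the $U_i$ themselves.

If $r>1$, some generator $T_i$ permutes them non-trivially. Having order $p$, it then has a cycle of length $p$, and all $p$--roots of unity are among its eigenvalues. This is impossible since it has at most $d$ eigenvalues. (This use of the spectrum also appears in \cite{LW, DGS}.) Therefore $N$ is irreducible.

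By McLaughlin's theorem \cite{McLaughlin}, an irreducible complex linear group generated by one-parameter groups of transvections is $\SL(U)$ or a symplectic group $\Sp(U)$. In the second case $G$ preserves the symplectic form up to scalars, and $U$ is self-dual of even dimension. In addition, the non-trivial summand $W$ for $\SL(W)$ must be isomorphic to its dual, so that $\dim W=2$. If $\dim U=2$, the two cases coincide.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:Braid}]
We prove (1) by induction on $n$. The case $n=3$ is Proposition~\ref{prop:Torus}. The space $V_3(0)$ has finite projective image \cite{Gilmer}. So does $V_4(0,0)$, since $T_1=T_3$ on any space of $S_4$ with a boundary color $0$. Let $U$ be any other block of level $n\geq4$. We can assume that $\dim U\geq2$.

\medskip
\noindent\textsc{Case 1:} \emph{$n=4$ and $p\geq7$.}

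The predecessors of $U=V_4(j,j')$ are the $V_3(k)$ with $k\in j*j'$, and they have distinct dimensions. The interval $j*j'$ is different from $\{0\}$ and $\{p-3\}$, so it has a smallest element $k$ with $0<k<p-3$. Lemmas~\ref{lem:Goursat} and \ref{lem:Transvections} apply to $W=V_3(k)$, and show that $U$ is dense unless $k=p-5$.

If $k=p-5$, then either $\dim U\leq3$, or $p=7$ and $j*j'$ is $\{0,2\}$ or $\{0,2,4\}$. In the last two situations, $U$ respectively has dimension $5$ or is large. By Lemma~\ref{lem:Linked}, the second alternative of Lemma~\ref{lem:Transvections} never occurs.

\medskip
\noindent\textsc{Case 2:} \emph{$n=4$ and $p=5$.}

Here $U=V_4(2,2)=V_3(0)\oplus V_3(2)$ has dimension $2+1$. The projective image of $B_3$ on $V_3(0)$ is a non-trivial quotient of the $(2,3,5)$ triangle group $A_5$. The commutator subgroup of $B_3$ therefore acts as the binary icosahedral group on $V_3(0)$, and trivially on $V_3(2)$, and this finite group embeds in $\PU(U)$. An irreducible proper closed subgroup of $\PU(3)$ is solvable, or isomorphic to $\SO(3)$, $A_5$, $A_6$ or $\mathrm{PSL}_2(\F_7)$; see \cite{Blichfeldt} for the finite ones. None of these contains the binary icosahedral group, so $U$ is dense.

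\medskip
\noindent\textsc{Case 3:} \emph{$n=5$.}

Let $U$ be a block of $V_5(k)$. It is not self-dual by Lemma~\ref{lem:Linked}. By Lemmas~\ref{lem:Goursat} and \ref{lem:Transvections}, it suffices to find a dense predecessor $W$ of dimension at least $2$ which is not linked to any other predecessor.

If $k=0$ or $p-3$, the intervals containing $k$ are nested, so the predecessors have distinct dimensions. We take for $W$ the largest one, which is $V_4(t,t)$ or $V_4(s,s')$. It has dimension at least $2$ because $U$ does.

If $0<k<p-3$, we take $W=V_4(0,k)$, on which $T_1=T_3$. Any other predecessor is of the form $V_4(j,j')$ with $j$, $j'\neq0$. Cutting $S_4$ along $c_1$ and $c_3$ gives two pairs of pants, and these curves can be colored by $(s,s')$ as well as by $(s',s)$. Then $T_1T_3^{-1}$ has the two distinct eigenvalues $(\theta_s/\theta_{s'})^{\pm1}$, and $V_4(j,j')$ is not linked to $W$.

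\medskip
\noindent\textsc{Case 4:} \emph{$n\geq6$.}

The predecessors of $U$ are large, and are dense by induction. If all of them were lines, the braid relations would imply that the $T_i$ are equal, contradicting the irreducibility of $U$. Some predecessor $W$ thus has dimension at least $2$. By Lemma~\ref{lem:Linked}, $W$ is not linked to any other predecessor and $U$ is not self-dual. Lemmas~\ref{lem:Goursat} and \ref{lem:Transvections} show that $U$ is dense.

\medskip
This proves (1). Statement (2) follows from (1) and from Lemmas~\ref{lem:Linked} and \ref{lem:Goursat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Closed}]
The surface $\Sigma_g$ is obtained by gluing a disk to $S_{2g+1}$. Hence $V=V_{2g+1}(0)$, and the hyperelliptic involution acts by $J$. The non-zero spaces among $V^+$ and $V^-$ are therefore distinct blocks of level $2g+1\geq5$. By Theorem~\ref{thm:Braid}(2), the closure of the group generated by $T_1$, \dots, $T_{2g}$ contains $\SU(V^+)\times\SU(V^-)$.

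Conversely, $\HH_g$ is generated by the twists along a chain of $2g+1$ symmetric curves \cite{BH}. Their operators commute with $J$ and have order $p$. The group that they generate thus preserves $V^+$ and $V^-$, and its determinants on these spaces are $p$--roots of unity. This identifies the identity component of its closure.

If $g=2$, every block of $V_5(0)$ contains $V_4(t,t)$ by Proposition~\ref{prop:Irred}, so there is only one. If $g\geq3$, then \eqref{eq:Branch} and \eqref{eq:Two} show that $J$ has two eigenvalues on the subspace $V_{2g-1}(2)\subset V_{2g}(2,2)\subset V$.
\end{proof}

\subsection{Two applications}

The \emph{hyperelliptic Torelli group} consists of those elements of $\HH_g$ which act trivially on $H_1(\Sigma_g;\Z)$.

\begin{cor}
Theorem~\ref{thm:Closed} also holds for the hyperelliptic Torelli group.
\end{cor}

\begin{proof}
This group is normal in $\HH_g$ and contains the twist along $\partial S_3$, which acts by $Z$. We saw in the proof of Lemma~\ref{lem:Linked} that $Z$ has as many eigenvalues as $T_1$ on each eigenspace $V^\pm$. In particular, it is not a scalar there when $\dim V^\pm\geq2$. The commutators of $Z$ with the elements of $\SU(V^\pm)$ then normally generate a non-trivial connected subgroup of $\SU(V^\pm)$, whose closure is the whole group.
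\end{proof}

Wong \cite{Wong} deduced from \cite{LW} that the $\SO_3$ invariants of closed $3$--manifolds are dense in $\C$. For absolute values, double branched covers already suffice. Normalize the invariant $\tau_p$ by $\tau_p(S^3)=1$, and set $\mathcal D=\sqrt p/\bigl(2\sin\frac\pi p\bigr)$.

\begin{cor}
Let $g\geq2$. As $M$ ranges over the double covers of $S^3$ branched along links of bridge number at most $g+1$, the numbers $|\tau_p(M)|$ are dense in the interval $[0,\mathcal D^g]$.
\end{cor}

\begin{proof}
Let $H$ be the double cover of a ball branched along $g+1$ trivial arcs, with $\partial H=\Sigma_g$. For $\phi\in\HH_g$, gluing $H$ to its mirror image by $\phi$ gives a manifold $M$ as in the statement, and all such manifolds arise in this way. If $v\in V$ is the unit vector proportional to the vacuum vector of $H$, then $|\tau_p(M)|=\mathcal D^g\,|\langle v,\phi v\rangle|$.

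The vector $v$ is an eigenvector of $J$, because the involution extends to $H$. Its eigenspace has dimension at least $2$, since $v$ is not an eigenvector for the twist along a symmetric curve crossing a meridian once. Theorem~\ref{thm:Closed} now shows that the numbers $|\langle v,\phi v\rangle|$ are dense in $[0,1]$.
\end{proof}

\end{document}
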